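\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathbb D}
\newcommand{\h}{\mathscr H}
\newcommand{\K}{\mathscr K}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\cd}{\mathscr D}
\newcommand{\ri}{{\rm i}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\clos}{\operatorname{clos}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\Bp}{\big(B^1_{\infty,1}\big)_+(\R^2)}

\begin{document}

\title[And\^o's inequality and commuting dissipative operators]
{And\^o's inequality and perturbations of commuting dissipative operators}
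\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this note is to give a short proof of the Aleksandrov--Peller
Lipschitz type estimate for $f(L_1,M_1)-f(L_2,M_2)$, where $(L_1,M_1)$ and
$(L_2,M_2)$ are pairs of commuting maximal dissipative operators and $f$
belongs to the homogeneous analytic Besov class $\Bp$. We combine the two pairs
into one commuting pair of triangular operator matrices and apply And\^o's
inequality to it. No double operator integrals, tensor products or functions of
noncommuting operators are needed. The argument gives explicit constants and
also yields H\"older type estimates.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}
\label{In}

Let $(L_1,M_1)$ and $(L_2,M_2)$ be pairs of commuting maximal dissipative
operators such that $L_1-L_2$ and $M_1-M_2$ are bounded. This note is concerned
with the inequality
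\begin{equation}
\label{main}
\|f(L_1,M_1)-f(L_2,M_2)\|\le\const\|f\|_{B^1_{\infty,1}}
\max\big\{\|L_1-L_2\|,\|M_1-M_2\|\big\}
\end{equation}
for $f\in\Bp$. It is the main result of Aleksandrov and Peller in \cite{AP3}
(Theorem 9.4 there).

Estimates of this kind go back to Peller's theorems on unitary and self-adjoint
operators \cite{Pe1}, \cite{Pe2}. Analogues were then found for one dissipative
operator \cite{AP1}, \cite{AP2}, for normal operators \cite{APPS} and for pairs
of commuting contractions \cite{Pe3}.

The proof of \eqref{main} in \cite{AP3} writes the difference as a sum of two
double operator integrals with respect to semi-spectral measures. It uses a
sampling expansion to place the divided differences of $f$ in a Haagerup tensor
product, and it needs a calculus for noncommuting pairs to define the
intermediate term $f(L_1,M_2)$. For contractions, \cite{Pe3} replaces the
integrals with finite sums, but still relies on a formula for the difference
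and on square function estimates for its terms.

We use no formula for the difference. Consider instead the matrices
\begin{equation}
\label{mat}
\begin{pmatrix}L_1&t(L_1-L_2)\\0&L_2\end{pmatrix}
\qquad\mbox{and}\qquad
\begin{pmatrix}M_1&t(M_1-M_2)\\0&M_2\end{pmatrix}.
\end{equation}
One and the same similarity takes them to $L_1\oplus L_2$ and $M_1\oplus M_2$.
So they commute, and the upper right entry of $f$ evaluated at this pair is
$t\big(f(L_1,M_1)-f(L_2,M_2)\big)$. They become dissipative after a shift in
the imaginary direction, and a function of exponential type grows in a
controlled way under such a shift. It remains to apply And\^o's inequality,
which is already needed to define $f(L,M)$.

The ingredients have a history. The matrices \eqref{mat} are a standard tool of
noncommutative function theory \cite{T}, \cite{HKM}, \cite{KV}, where they
serve to show that locally bounded functions are continuous; see, e.g.,
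\cite[Theorem 2.3]{AM}. It is also well known that von Neumann type
inequalities for triangular matrices imply Schwarz--Pick type inequalities; see
\cite{Ag}, and \cite{BR} for operator and polydisk versions. The reduction of
\eqref{main} to functions of exponential type is the one used in \cite{Pe2} and
\cite{AP3}. What appears to be new is that this matrix device gives the
Bernstein type inequality on which \eqref{main} rests. We treat the operator
norm only; the integral formula and the Schatten--von Neumann estimates of
\cite{AP3} are not reproved here.

In \S\,\ref{Calc} we recall the definition of $f(L,M)$ and prove a lemma on
passing to the limit for unbounded $f$. The Besov class is described in
\S\,\ref{Bes}. The key estimate is obtained in \S\,\ref{Key}, and in
\S\,\ref{Lip} we deduce \eqref{main} from it with constant $2e$. Finally,
\S\,\ref{Hol} shows that the same estimate handles arbitrary moduli of
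continuity.

\section{\bf Functional calculus for commuting dissipative operators}
\label{Calc}

A densely defined operator $L$ in a Hilbert space $\h$ is {\it dissipative} if
$\im(Lu,u)\ge0$ on its domain; equivalently,
$\|(L-\ri I)u\|\le\|(L+\ri I)u\|$. It is {\it maximal dissipative} if, in
addition, $L+\ri I$ is onto. In this case $L+\ri sI$ has a bounded inverse for
all $s>0$, and the {\it Cayley transform} $(L-\ri I)(L+\ri I)^{-1}$ is a
contraction on $\h$ for which $1$ is not an eigenvalue. Two maximal dissipative
operators {\it commute} if their Cayley transforms do. For possibly unbounded
$X_1$ and $X_2$, we say that {\it $X_1-X_2$ is bounded} if $X_1=X_2+K$ with $K$
bounded; then the domains coincide and $\|X_1-X_2\|\df\|K\|$.

And\^o's theorem \cite{An} (see also \cite[Ch.~I, \S\,6]{SNF}) states that for
commuting contractions $T$ and $R$ on $\h$, there are commuting unitary
operators $U$ and $V$ on a space $\K\supset\h$ such that
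$T^jR^k=P_\h U^jV^k|\h$ for $j,k\ge0$. This implies {\it And\^o's inequality}
\begin{equation}
\label{ando}
\|p(T,R)\|\le\sup_{\dd^2}|p|\quad\mbox{for all polynomials }p,
\end{equation}
where $\dd$ is the unit disk.

Denote by $\A$ the algebra of bounded continuous functions on $(\clos\C_+)^2$
that are analytic in $\C_+^2$. For commuting maximal dissipative $L$ and $M$,
the calculus $f\mapsto f(L,M)$ on $\A$ has the following standard properties.

\begin{itemize}
\item[(i)] It is a unital homomorphism and $\|f(L,M)\|\le\sup|f|$. For $s>0$,
it sends $(z_1+\ri s)^{-1}$ to $(L+\ri sI)^{-1}$ and $(z_2+\ri s)^{-1}$ to
$(M+\ri sI)^{-1}$.
\item[(ii)] If $g_n,g\in\A$ and $g_n\to g$ boundedly and pointwise on $\R^2$,
then $g_n(L,M)\to g(L,M)$ in the strong operator topology.
\end{itemize}

For completeness, here is the construction (cf. \cite[\S\,3]{AP3}). Dilate the
Cayley transforms $T$, $R$ of $L$, $M$ to $U$, $V$. By the mean ergodic
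theorem, the averages of the powers of $T$ and of $R$ tend strongly to $0$, and
so $\h$ is orthogonal to $\Ker(I-U)$ and $\Ker(I-V)$. On the orthogonal
complement of these reducing subspaces, $U$ and $V$ are the Cayley transforms
of commuting self-adjoint operators $A$ and $B$. One puts
$f(L,M)\df P_\h f(A,B)|\h$. The norm bound and (ii) come from the spectral
theorem. Multiplicativity is clear for polynomials in the functions
$(z_j-\ri)/(z_j+\ri)$, and it extends to $\A$ by (ii) and Fej\'er's theorem.
The resolvent formulas are clear for $s=1$ and follow for other $s$ from the
resolvent identity.

Functions in the homogeneous Besov class can be unbounded. Put
$$
\rho(z)\df(z_1+\ri)^{-1}(z_2+\ri)^{-1}.
$$
As in \cite{AP3}, if $\rho f\in\A$, then
$f(L,M)\df(L+\ri I)(M+\ri I)(\rho f)(L,M)$ on its natural domain. In other
words,
\begin{equation}
\label{def}
f(L,M)u=v\quad\Longleftrightarrow\quad(\rho f)(L,M)u=\rho(L,M)v.
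\end{equation}
The domain contains the range of $\rho(L,M)$, which is dense. For $f\in\A$ the
two definitions agree.

\begin{lem}
\label{limit}
Let $(L_1,M_1)$ and $(L_2,M_2)$ be pairs of commuting maximal dissipative
operators in $\h$. Suppose that $g_N\in\A$, that $\rho g_N\to\rho f$ uniformly
on $(\clos\C_+)^2$, and that $K_N\df g_N(L_1,M_1)-g_N(L_2,M_2)$ converges in
norm to $K$. Then $f(L_1,M_1)=f(L_2,M_2)+K$.
\end{lem}

\begin{proof}
Put $J_j=\rho(L_j,M_j)$ and $F_j=(\rho f)(L_j,M_j)$. By (i),
$$
J_1K_NJ_2=(\rho g_N)(L_1,M_1)J_2-J_1(\rho g_N)(L_2,M_2),
$$
and in the limit
\begin{equation}
\label{JKJ}
J_1KJ_2=F_1J_2-J_1F_2.
\end{equation}
Let $e_k(z)=(1-\ri z_1/k)^{-1}(1-\ri z_2/k)^{-1}$, $k\ge1$. Both $e_k$ and
$e_k/\rho$ belong to $\A$. Put $E_k=e_k(L_2,M_2)$ and
$G_k=(e_k/\rho)(L_2,M_2)$. Then $J_2G_k=E_k$, and $E_k\to I$ strongly by (ii).

Suppose that $f(L_2,M_2)u=v$. Then $F_2G_ku=G_kF_2u=G_kJ_2v=E_kv$, so
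\eqref{JKJ} applied to $G_ku$ reads $J_1KE_ku=F_1E_ku-J_1E_kv$. Letting
$k\to\infty$, we get $F_1u=J_1(v+Ku)$. By \eqref{def}, this says that
$f(L_1,M_1)u=v+Ku$. Thus $f(L_2,M_2)+K\subset f(L_1,M_1)$. Interchanging the
pairs gives the opposite inclusion.
\end{proof}

\section{\bf The analytic Besov class}
\label{Bes}

For $\sigma>0$, let $\E_\sigma$ be the space of bounded functions $g$ on $\R^2$
whose Fourier transform $\F g$ is supported in $[0,\sigma]^2$. We write
$\|g\|_\infty$ for the norm in $L^\infty(\R^2)$. Every such $g$ extends to an
entire function, and for $a\ge0$,
\begin{equation}
\label{PL}
|g(z)|\le e^{2\sigma a}\|g\|_\infty\quad\mbox{whenever}\quad
\im z_1\ge-a,\quad\im z_2\ge-a.
\end{equation}
This is classical. The Paley--Wiener--Schwartz theorem
\cite[Theorem 7.3.1]{H} gives
$|g(z)|\le C(1+|z|)^me^{\sigma(y_1^-+y_2^-)}$, where
$y_j^-=\max\{-\im z_j,0\}$. The Phragm\'en--Lindel\"of principle, applied in
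each variable in turn (to $g$ in the upper half-plane and to
$e^{-\ri\sigma z_j}g$ in the lower one), replaces $C(1+|z|)^m$ with
$\|g\|_\infty$.

In particular, $\E_\sigma\subset\A$. Bernstein's inequality
$\|\partial_jg\|_\infty\le\sigma\|g\|_\infty$, together with \eqref{PL} for
$\partial_jg$ and $a=0$, shows that
\begin{equation}
\label{lin}
|g(z)-g(0)|\le\sigma\|g\|_\infty\big(|z_1|+|z_2|\big),\quad z\in(\clos\C_+)^2.
\end{equation}

Fix a smooth function $w\ge0$ supported in $[1/2,2]$ with $w(s)+w(s/2)=1$ on
$[1,2]$, and define $W_n$ by $(\F W_n)(\xi)=w(2^{-n}|\xi|)$, $n\in\Z$. For a
tempered distribution $f$ on $\R^2$, put $f_n\df f*W_n$. Following \cite{AP3},
we say that $f\in\Bp$ if $\F f$ is supported in $[0,\infty)^2$,
$$
\|f\|_{B^1_{\infty,1}}\df\sum_{n\in\Z}2^n\|f_n\|_\infty<\infty
\qquad\mbox{and}\qquad
\partial_jf=\sum_{n\in\Z}\partial_jf_n,\quad j=1,2.
$$

For such $f$ we have $f_n\in\E_{2^{n+1}}$. By Bernstein's inequality, the
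series of derivatives converge uniformly. Hence $f$ is continuously
differentiable, and the functions
\begin{equation}
\label{gN}
g_N\df f(0)+\sum_{|n|\le N}\big(f_n-f_n(0)\big)\in\A
\end{equation}
converge to $f$ on $\R^2$. By \eqref{lin}, they converge locally uniformly on
$(\clos\C_+)^2$, and the limit is the analytic extension of $f$. Since
$|\rho(z)|(|z_1|+|z_2|)\le2$ there, \eqref{lin} also gives
\begin{equation}
\label{conv}
\rho g_N\to\rho f\quad\mbox{uniformly on}\quad(\clos\C_+)^2.
\end{equation}
In particular, $\rho f\in\A$, and so $f(L,M)$ is defined.

\section{\bf Functions bounded on a product of larger half-planes}
\label{Key}

From now on, $(L_1,M_1)$ and $(L_2,M_2)$ are pairs of commuting maximal
dissipative operators in $\h$ with bounded differences $L_1-L_2$ and $M_1-M_2$,
and
$$
\delta\df\max\big\{\|L_1-L_2\|,\|M_1-M_2\|\big\}.
$$
We assume that $\delta>0$, for otherwise the pairs coincide. Put
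$\Pi_a\df\{z\in\C:\im z>-a\}$.

\begin{lem}
\label{key}
Let $a>0$ and let $f$ be a bounded analytic function on $\Pi_a^2$. Then
$$
\|f(L_1,M_1)-f(L_2,M_2)\|\le\frac{\delta}{2a}\sup_{\Pi_a^2}|f|.
$$
\end{lem}

\begin{proof}
Put $t=2a/\delta$. For operators $X_1$ and $X_2$ with a common domain $\cd$,
define on $\cd\oplus\cd$ the operator
\begin{equation}
\label{Phi}
\Phi(X_1,X_2)\df
\begin{pmatrix}I&tI\\0&I\end{pmatrix}^{-1}
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}
\begin{pmatrix}I&tI\\0&I\end{pmatrix}
=\begin{pmatrix}X_1&t(X_1-X_2)\\0&X_2\end{pmatrix}.
\end{equation}
The operator $\mathbf L\df\Phi(L_1,L_2)+\ri aI$ is dissipative. Indeed, for
$u=(u_1,u_2)$ in its domain,
$$
\im(\mathbf Lu,u)\ge a\|u\|^2-t\delta\|u_1\|\,\|u_2\|
=a\big(\|u_1\|-\|u_2\|\big)^2\ge0.
$$
Let
$$
\varphi(z)\df\frac{z+\ri a-\ri}{z+\ri a+\ri}=1-\frac{2\ri}{z+\ri(a+1)},
$$
which maps $\Pi_a$ conformally onto $\dd$. Put $T_j=\varphi(L_j)$ and
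$R_j=\varphi(M_j)$. By the similarity \eqref{Phi}, $\mathbf L+\ri I$ is onto,
and the Cayley transform of $\mathbf L$ is $\mathbf T\df\Phi(T_1,T_2)$. Hence
$\mathbf T$ is a contraction. For the same reason, so is
$\mathbf R\df\Phi(R_1,R_2)$.

By (i), $T_j$ commutes with $R_j$. It follows from \eqref{Phi} that
$\mathbf T$ commutes with $\mathbf R$ and that
$$
p(\mathbf T,\mathbf R)=\Phi\big(p(T_1,R_1),p(T_2,R_2)\big)
$$
for every polynomial $p$. Looking at the upper right entry and using
\eqref{ando}, we obtain
$$
t\,\|p(T_1,R_1)-p(T_2,R_2)\|\le\|p(\mathbf T,\mathbf R)\|\le\sup_{\dd^2}|p|.
$$
This proves the lemma for $f(z)=p(\varphi(z_1),\varphi(z_2))$.

In general, $f(z)=g(\varphi(z_1),\varphi(z_2))$ with $g\in H^\infty(\dd^2)$.
The Fej\'er means $p_n$ of $g$ are polynomials that converge to $g$ pointwise
in $\dd^2$ and satisfy $\sup_{\dd^2}|p_n|\le\sup_{\dd^2}|g|$. Since
$\varphi(\R)\subset\dd$, property (ii) shows that
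$p_n(T_j,R_j)\to f(L_j,M_j)$ strongly, and the inequality passes to the limit.
\end{proof}

{\bf Remark.} The factor $1/(2a)$ cannot be improved even for scalars, as one
sees by taking $f(z)=z_1/(z_1+2\ri a)$, $L_2=M_1=M_2=0$ and $L_1\to0$.

\section{\bf The Lipschitz type inequality}
\label{Lip}

We first deduce the Bernstein type inequality (cf. \cite[Corollary 9.3]{AP3}).

\begin{cor}
\label{bern}
If $g\in\E_\sigma$, then
$\|g(L_1,M_1)-g(L_2,M_2)\|\le e\,\sigma\|g\|_\infty\,\delta$.
\end{cor}

\begin{proof}
Apply Lemma \ref{key} and \eqref{PL} with $a=1/(2\sigma)$.
\end{proof}

We can now prove the theorem of Aleksandrov and Peller.

\begin{thm}
\label{osn}
Let $f\in\Bp$, and let $(L_1,M_1)$ and $(L_2,M_2)$ be pairs of commuting
maximal dissipative operators with bounded $L_1-L_2$ and $M_1-M_2$. Then
$f(L_1,M_1)$ and $f(L_2,M_2)$ have the same domain, their difference is
bounded, and
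$$
\|f(L_1,M_1)-f(L_2,M_2)\|\le2e\,\|f\|_{B^1_{\infty,1}}
\max\big\{\|L_1-L_2\|,\|M_1-M_2\|\big\}.
$$
\end{thm}

\begin{proof}
Since $f_n\in\E_{2^{n+1}}$, Corollary \ref{bern} shows that the series
$$
K\df\sum_{n\in\Z}\big(f_n(L_1,M_1)-f_n(L_2,M_2)\big)
$$
converges absolutely in norm and
$$
\|K\|\le e\,\delta\sum_{n\in\Z}2^{n+1}\|f_n\|_\infty
=2e\,\|f\|_{B^1_{\infty,1}}\,\delta.
$$
Its sum over $|n|\le N$ is $g_N(L_1,M_1)-g_N(L_2,M_2)$, with $g_N$ given by
\eqref{gN}. By \eqref{conv} and Lemma \ref{limit},
$f(L_1,M_1)=f(L_2,M_2)+K$.
\end{proof}

\section{\bf H\"older classes and moduli of continuity}
\label{Hol}

Lemma \ref{key} also gives the operator norm estimates of \cite[\S\,10]{AP3},
this time without any Fourier analysis. Let $\omega$ be a {\it modulus of
continuity}, that is, a continuous nondecreasing subadditive function on
$[0,\infty)$ with $\omega(0)=0$. Suppose that
$$
\omega_*(s)\df s\int_s^\infty\frac{\omega(r)}{r^2}\,dr<\infty,\quad s>0.
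$$

\begin{thm}
\label{omega}
Let $f$ be a function on $(\clos\C_+)^2$ that is analytic in $\C_+^2$ and
satisfies $|f(z)-f(\zeta)|\le\omega\big(\max_j|z_j-\zeta_j|\big)$. Then
$$
\|f(L_1,M_1)-f(L_2,M_2)\|\le3\,\omega_*(\delta).
$$
In particular, for $\omega(s)=s^\alpha$, $0<\alpha<1$, the bound is
$3(1-\alpha)^{-1}\delta^\alpha$.
\end{thm}

\begin{proof}
For $k\ge0$, put $y_k=2^k\delta$ and
$f^{[k]}(z)=f(z_1+\ri y_k,z_2+\ri y_k)$. Let $h_{-1}=f-f^{[0]}$ and
$h_k=f^{[k]}-f^{[k+1]}$ for $k\ge0$. Then $|h_{-1}|\le\omega(\delta)$ on
$(\clos\C_+)^2$, while for $k\ge0$ the function $h_k$ is analytic and bounded
by $\omega(y_k)$ on $\Pi_{y_k}^2$. By (i) and Lemma \ref{key},
$$
\sum_{k\ge-1}\|h_k(L_1,M_1)-h_k(L_2,M_2)\|
\le2\omega(\delta)+\sum_{k\ge0}\frac{\omega(y_k)}{2^{k+1}}
\le3\,\omega_*(\delta).
$$
Here we used $\omega(\delta)\le\omega_*(\delta)$ and
$2^{-k-1}\omega(y_k)\le\delta\int_{y_k}^{y_{k+1}}\omega(r)r^{-2}\,dr$. The
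convergence of the series implies that $\omega(y_N)/y_N\to0$.

Put $g_N=f^{[N]}(0)+\sum_{k=-1}^{N-1}h_k\in\A$, so that
$f-g_N=f^{[N]}-f^{[N]}(0)$. By Cauchy's estimate,
$|\partial_jf^{[N]}|\le\omega(y_N)/y_N$ on $(\clos\C_+)^2$. Therefore
$|\rho f-\rho g_N|\le2\omega(y_N)/y_N\to0$, and Lemma \ref{limit} completes the
proof.
\end{proof}

\end{document}
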